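\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,bm}

\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}[Lemma]{Theorem}

\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bpi}{\bm{\pi}}
\newcommand{\Ex}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\var}{var}
\newcommand{\sd}{\mathrm{s.d.}}

\begin{document}

\title{A Short Proof of the Weak Concentration Criterion for First Passage Percolation Times on Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Give the edges of a finite graph independent Exponential lengths, with no restriction on the rates. Let $X$ be the length of the shortest path between two vertices, and $\Xi$ the length of the longest edge of that path. Aldous showed that $\sd(X)/\Ex X$ is small exactly when $\Xi/\Ex X$ is small in probability. We prove both directions by summing, over the edges, a calculus inequality for a single Exponential variable. The resulting bounds are explicit and polynomial.
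\end{abstract}

\vspace{0.1in}
{\em Key words and phrases:} Efron--Stein inequality, first passage percolation, shortest path, weak concentration.

\section{Introduction}
\label{sec:intro}
The optimal cost $X$ in a random minimization problem is called {\em weakly concentrated} if $\sd(X)/\Ex X$ is small. When $X$ is a sum of costs of individual items, one expects this to happen precisely when no item in the optimal solution carries a noticeable share of the total. Aldous \cite{aldous} proved such a criterion for first passage percolation (FPP) with Exponential traversal times, uniformly over all finite graphs and all rates.

This paper gives a short proof of his theorem. The idea is to compare $\var X$ with the {\em sum of the squares} of the traversal times on the optimal path, rather than directly with their maximum. A sum can be handled one edge at a time, and for one edge all we need is the lemma below. The theorem and earlier work are described in section \ref{sec:FPP}, and the two halves of the theorem are proved in sections \ref{sec:UB} and \ref{sec:LB}. No result from \cite{aldous} is used.

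\subsection{An inequality for one Exponential variable}

\begin{Lemma}
\label{L:one}
Let $\xi$ be Exponential with rate $w>0$. For all $d\in[0,\infty]$ and $c\in\mathbb{R}$,
\[
\var \min(\xi,d)\ \le\ \Ex\big[\xi^2\,\ind_{\{\xi<d\}}\big]\ \le\ 10\,\Ex\big[\xi\,|\xi-c|\,\ind_{\{\xi<d\}}\big].
\]
\end{Lemma}
{\bf Proof.}
Write
\[
V(d):=\var\min(\xi,d)=\int_0^d 2s\,e^{-ws}\,ds-\Big(\int_0^d e^{-ws}\,ds\Big)^2 .
\]
Then $V(0)=0$ and, since $1-e^{-ws}\le ws$,
\begin{equation}
V'(t)=2e^{-wt}\int_0^t(1-e^{-ws})\,ds\ \le\ t^2\,we^{-wt}.
\label{Vprime}
\end{equation}
Integrating over $0<t<d$ gives the first inequality.

For the second, let $g(s):=we^{-ws}\ind_{\{s<d\}}$. This function is non-increasing, so $g(s)\le g(s/2)$. The triangle inequality gives $s\le 2|s-c|+2|s/2-c|$, and therefore
\[
\int_0^\infty s^2g(s)\,ds\ \le\ 2\int_0^\infty s\,|s-c|\,g(s)\,ds\ +\ 2\int_0^\infty s\,|s/2-c|\,g(s/2)\,ds .
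\]
By the substitution $s=2u$, the second integral on the right is $4$ times the first. This gives the constant $2+8=10$.

\section{The FPP model}
\label{sec:FPP}
Let $(\bV,\bE)$ be a finite connected graph. Its edges have independent {\em traversal times} $\xi_e$, where $\xi_e$ is Exponential with an arbitrary rate $w_e>0$. Fix distinct vertices $v',v''$. By a {\em path} we always mean a self-avoiding path from $v'$ to $v''$, and its {\em length} is the sum of its traversal times. Almost surely there is a unique shortest path $\bpi$. Set
\[
X:=\sum_{e\in\bpi}\xi_e,\qquad \Xi:=\max_{e\in\bpi}\xi_e .
\]
All moments of $X$ are finite, because $X\le\sum_{e\in\bE}\xi_e$. Smallness in probability is measured by
\[
\|Y\|_0:=\inf\{u>0:\ \Pr(|Y|>u)\le u\}.
\]

\begin{Theorem}
\label{Tmain}
For every finite connected graph, all rates $(w_e)$ and all $v'\ne v''$, the number $\delta:=\|\Xi/\Ex X\|_0\in(0,1]$ satisfies
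\[
\frac{\delta^3}{20}\ \le\ \frac{\sd(X)}{\Ex X}\ \le\ 5\,\delta^{1/4}.
\]
\end{Theorem}
The main theorem of \cite{aldous} (Theorem 8 in the arXiv version) asserts that this ratio lies between $\psi_-(\delta)$ and $\psi^+(\delta)$, for some universal functions $\psi_-,\psi^+:(0,1]\to(0,\infty)$ with $\psi^+(\delta)\downarrow0$ as $\delta\downarrow0$. So Theorem \ref{Tmain} is that result, with $\psi_-(\delta)=\delta^3/20$ and $\psi^+(\delta)=5\delta^{1/4}$.

The only earlier proof we know is the original one. For the upper bound it treats the set of vertices reached by time $t$ as a Markov chain and applies a martingale bound for hitting times. A four-step argument, using stochastic calculus, then turns large jumps of the martingale into long edges of $\bpi$. For the lower bound it resamples simultaneously all traversal times lying in a window, and compares their total with a sum of Uniform variables. The function $\psi^+$ is left implicit there, and $\psi_-$ vanishes at $0$ faster than every power of $\delta$.

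\paragraph{Outline of proof.}
Put $Q:=\sum_{e\in\bpi}\xi_e^2$, so that
\begin{equation}
\Xi^2\le Q\le X\,\Xi .
\label{QXi}
\end{equation}
Applying Lemma \ref{L:one} to each edge, with the other edges held fixed, will give
\[
\var X\ \le\ \Ex Q\ \le\ 10\,\Ex\big[X\,|X-\Ex X|\big].
\]
Each half of the theorem then follows from the Cauchy--Schwarz inequality and a crude bound on the moments of $X$.

\medskip
Several ingredients are borrowed.
\begin{itemize}
\item Bounding the variance of an FPP time edge by edge goes back to Kesten \cite{kesten}; see \cite{50years} for the version using the Efron--Stein inequality. For last passage times, that inequality has been used to bound the variance by sums of squared weights, for instance in \cite{GGN} sec.~5. The one-edge representation (\ref{rep}) below is also standard, see for instance \cite{DHS}.
\item Shortening an edge of $\bpi$ shortens $X$ by the same amount. Aldous offers this as the intuition for the lower bound (\cite{aldous} sec.~4), and our section \ref{sec:LB} is a direct way to make it rigorous.
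\item Lemma \ref{L:mom} below is a fact of a known kind (compare the reliability theory in \cite{BS}), and takes the place of the submultiplicativity used in \cite{aldous}. Its proof uses the familiar device of replacing each edge by parallel copies, found for instance in \cite{martinsson}.
\end{itemize}
Our contribution is the two-sided comparison with $\Ex Q$, from which the rates have disappeared.

\subsection{Some preliminaries}
\label{sec:prelim}

\noindent
{\bf (a)} {\em Dependence on one edge.}
Fix $e\in\bE$, and let $\FF_e$ be the $\sigma$-field generated by the other traversal times. Let $A$ be the least length of a path through $e$, not counting $\xi_e$, and let $B$ be the least length of a path avoiding $e$, with $\min\emptyset=\infty$. Then $X=\min(A+\xi_e,B)$, and almost surely $e\in\bpi$ if and only if $A+\xi_e<B$. At least one of $A,B$ is finite. So the $\FF_e$-measurable variables $a_e:=\min(A,B)<\infty$ and $d_e:=B-a_e\in[0,\infty]$ satisfy
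\begin{equation}
X=a_e+\min(\xi_e,d_e),\qquad \{e\in\bpi\}=\{\xi_e<d_e\}\quad\mbox{a.s.}
\label{rep}
\end{equation}
Given $\FF_e$, the variable $\xi_e$ is still Exponential with rate $w_e$, so Lemma \ref{L:one} applies to it conditionally.

\medskip\noindent
{\bf (b)} {\em The Efron--Stein inequality} \cite{ES,steele}. This says that
\begin{equation}
\var X\le\sum_{e\in\bE}\Ex\var(X\mid\FF_e).
\label{ES}
\end{equation}
We recall the usual proof. Number the edges $1,\dots,m$ and let $\GG_i:=\sigma(\xi_1,\dots,\xi_i)$. By independence,
\[
\Ex(X\mid\GG_i)-\Ex(X\mid\GG_{i-1})=\Ex\big(X-\Ex(X\mid\FF_i)\ \big|\ \GG_i\big).
\]
These increments are orthogonal and sum to $X-\Ex X$. By Jensen's inequality the $i$th has second moment at most $\Ex\var(X\mid\FF_i)$, which gives (\ref{ES}).

\medskip\noindent
{\bf (c)} {\em Moments.} We need the next bound for $k=2$ and $k=4$.
\begin{Lemma}
\label{L:mom}
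$\Ex X^k\le(k\,\Ex X)^k$ for each integer $k\ge1$.
\end{Lemma}
{\bf Proof.}
Take $k$ independent copies $(\xi^{(i)}_e)_{e\in\bE}$ of the traversal times, with shortest path lengths $X_1,\dots,X_k$. The times $\xi_e^*:=k\min_i\xi_e^{(i)}$ are again independent Exponentials with rates $w_e$, so their shortest path length $X^*$ is distributed as $X$. Since $\xi^*_e\le k\xi^{(i)}_e$ for every $e$, we have $X^*\le kX_i$ for each $i$. Hence $(X^*)^k\le k^kX_1\cdots X_k$, and we take expectations.

\medskip\noindent
{\bf (d)} {\em Normalization.}
Theorem \ref{Tmain} is unaffected when all rates are multiplied by the same constant, so in sections \ref{sec:UB} and \ref{sec:LB} we assume $\Ex X=1$. The definition of $\delta$ and the right-continuity of $u\mapsto\Pr(\Xi>u)$ then give
\begin{equation}
\Pr(\Xi>\delta)\le\delta,\qquad\mbox{and}\qquad \Pr(\Xi>u)>u\ \mbox{ for } 0<u<\delta .
\label{delta}
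\end{equation}
Clearly $\delta\le1$, and $\delta>0$ because $\Xi>0$ almost surely.

\section{Proof of upper bound in Theorem \ref{Tmain}}
\label{sec:UB}
By (\ref{rep}) and the first inequality of Lemma \ref{L:one},
\[
\var(X\mid\FF_e)\ \le\ \Ex\big(\xi_e^2\,\ind_{\{e\in\bpi\}}\ \big|\ \FF_e\big).
\]
Take expectations and sum over $e$. By (\ref{ES}) this gives $\var X\le\Ex Q$. From (\ref{QXi}) and $\Xi\le X$ we have $Q\le\delta X+X^2\ind_{\{\Xi>\delta\}}$. So the Cauchy--Schwarz inequality, Lemma \ref{L:mom} and (\ref{delta}) yield
\begin{equation}
\var X\ \le\ \delta+\big(\Ex X^4\cdot\Pr(\Xi>\delta)\big)^{1/2}\ \le\ \delta+16\,\delta^{1/2}\ \le\ 17\,\delta^{1/2}.
\label{upper}
\end{equation}
Hence $\sd(X)\le5\delta^{1/4}$.

\section{Proof of lower bound in Theorem \ref{Tmain}}
\label{sec:LB}
Apply the second inequality of Lemma \ref{L:one} with $d=d_e$ and $c=1-a_e$. By (\ref{rep}), on the event $\{e\in\bpi\}$ we have $\xi_e-c=X-1$, so
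\[
\Ex\big(\xi_e^2\,\ind_{\{e\in\bpi\}}\ \big|\ \FF_e\big)\ \le\ 10\,\Ex\big(\xi_e\,\ind_{\{e\in\bpi\}}\,|X-1|\ \big|\ \FF_e\big).
\]
Take expectations and sum over $e$, recalling that $\sum_{e\in\bpi}\xi_e=X$. With (\ref{QXi}), the Cauchy--Schwarz inequality and Lemma \ref{L:mom}, this gives
\[
\Ex\,\Xi^2\ \le\ \Ex Q\ \le\ 10\,\Ex\big[X\,|X-1|\big]\ \le\ 10\,(\Ex X^2)^{1/2}\,\sd(X)\ \le\ 20\,\sd(X).
\]
By (\ref{delta}), $\Ex\,\Xi^2\ge u^2\,\Pr(\Xi>u)\ge u^3$ for all $0<u<\delta$. Hence $\sd(X)\ge\delta^3/20$, and Theorem \ref{Tmain} is proved.

\section{Final remarks}
\label{sec:remarks}

\noindent
{\bf (a).} The proof never uses the fact that the competing edge sets are paths. So Theorem \ref{Tmain} holds for $X=\min_{S\in\mathcal{S}}\sum_{e\in S}\xi_e$, where $\mathcal{S}$ is any non-empty family of non-empty subsets of a finite set. Examples are spanning trees, perfect matchings, tours and cuts. For such minima with IID weights, a different sufficient condition for concentration is given by Larsson Danielsson \cite{LD}.

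\medskip\noindent
{\bf (b).} Aldous suggests (\cite{aldous} sec.~5(e)) that a condition on the shape of the distributions could replace the Exponential hypothesis. Here is one that works, with the same constants. Suppose each $\xi_e$ has a distribution function $F$ (depending on $e$) whose density $f$ is non-increasing on $(0,\infty)$, and whose hazard rate $h=f/(1-F)$ is non-decreasing where $F<1$. Uniform$(0,b)$ and half-Normal distributions are examples. The Exponential hypothesis entered in three places.
\begin{itemize}
\item For $s\le t$ with $F(t)<1$ we have $F(s)\le\int_0^sh\le s\,h(t)$. So (\ref{Vprime}) becomes $V'(t)=2(1-F(t))\int_0^tF(s)\,ds\le t^2f(t)$, which is trivial when $F(t)=1$.
\item The second inequality of Lemma \ref{L:one} used only that the density is non-increasing.
\item Convexity of $-\log(1-F)$ gives $(1-F(s/k))^k\ge1-F(s)$. So in Lemma \ref{L:mom} each $\xi^*_e$ stochastically dominates $\xi_e$. Hence $X^*$ dominates $X$, which is enough.
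\end{itemize}

\noindent
{\bf (c).} The exponents in Theorem \ref{Tmain} were chosen for brevity. Using H\"older's inequality in (\ref{upper}) gives $\var X/(\Ex X)^2\le\delta+k^2\delta^{1-2/k}$ for every integer $k\ge3$. Taking $k$ of order $\log(1/\delta)$ improves the upper bound to $O(\delta^{1/2}\log(1/\delta))$ as $\delta\to0$. The power $1/2$ cannot be increased, because a line of $n\ge2$ edges of rate $1$ has $\sd(X)/\Ex X=n^{-1/2}$ and $\delta\le2n^{-1}\log n$. We make no such claim for the power $3$ in the lower bound.

\begin{thebibliography}{99}

\bibitem{aldous}
D.~J. Aldous.
Weak concentration for first passage percolation times on graphs and general increasing set-valued processes.
{\em ALEA Lat. Am. J. Probab. Math. Stat.}, 13:925--940, 2016. arXiv:1604.06418.

\bibitem{50years}
A.~Auffinger, M.~Damron and J.~Hanson.
{\em 50 Years of First-Passage Percolation}.
University Lecture Series 68, American Mathematical Society, 2017.

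\bibitem{BS}
H.~W. Block and T.~H. Savits.
Multivariate increasing failure rate average distributions.
{\em Ann. Probab.}, 8:793--801, 1980.

\bibitem{DHS}
M.~Damron, J.~Hanson and P.~Sosoe.
Sublinear variance in first-passage percolation for general distributions.
{\em Probab. Theory Related Fields}, 163:223--258, 2015.

\bibitem{ES}
B.~Efron and C.~Stein.
The jackknife estimate of variance.
{\em Ann. Statist.}, 9:586--596, 1981.

\bibitem{GGN}
S.~Ganguly, V.~Ginsburg and K.~Nam.
Last passage percolation in hierarchical environments.
arXiv:2411.08018, 2024.

\bibitem{kesten}
H.~Kesten.
On the speed of convergence in first-passage percolation.
{\em Ann. Appl. Probab.}, 3:296--338, 1993.

\bibitem{LD}
J.~Larsson Danielsson.
A concentration inequality for random combinatorial optimisation problems.
arXiv:2407.12672, 2024.

\bibitem{martinsson}
A.~Martinsson.
First-passage percolation on Cartesian power graphs.
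arXiv:1506.08564, 2015.

\bibitem{steele}
J.~M. Steele.
An Efron--Stein inequality for nonsymmetric statistics.
{\em Ann. Statist.}, 14:753--758, 1986.

\end{thebibliography}

\end{document}
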